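\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}

\title{Non-decoupling scalars at future colliders,\\ allowing for cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider BSM models with any number of $\mathbb{Z}_2$-odd scalar multiplets, some of which take at least half of their squared mass from the Higgs. The existing argument that a future collider will find such states relies on $h\to\gamma\gamma$, and fails if different multiplets cancel. We prove that, at one loop, the product of the Higgs wavefunction correction and the oblique parameter $W$ is bounded below by the square of a positive sum over the Higgs-generated mass fractions. The bound is sharp, contains no masses, and holds for arbitrary mixing and mass splitting. For portal couplings that do not split the multiplets, it makes FCC-ee sensitive to every non-decoupling multiplet with weak isospin, whatever other multiplets are present, except a doublet or real triplet with mass fraction below $0.8$. Adding FCC-hh covers these too, marginally so for the doublet. With splitting, we obtain coverage of isospin $\frac32$ and above under stated conditions. Explicit models show that a doublet can be hidden from the FCC-ee observables we use, and a charged singlet from those of both machines.
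\end{abstract}

\section{Introduction}
\label{sec:intro}

The massive elementary particles of the Standard Model (SM) owe their masses to electroweak symmetry breaking, and we do not know whether any others do. A new particle that gets most of its mass from the Higgs, called a \emph{Loryon} in \cite{BCCLS}, cannot be made arbitrarily heavy. It spoils the convergence of SMEFT \cite{CCLS} and can change the order of the electroweak phase transition \cite{Banta}. Its parameter space is finite, so one may hope that the next collider will settle whether it exists.

Crawford and Sutherland \cite{CS} showed that FCC-ee is sensitive to an electroweakly charged scalar multiplet whenever the fraction $f$ of its squared mass due to the Higgs exceeds one half. Later work has sharpened the reach for the neutral singlet \cite{MSY,HMS,DEMY}, studied Higgsstrahlung in specific extended Higgs sectors \cite{Anisha}, and considered Loryons coupled to two Higgs doublets \cite{KMY}.

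The conclusions of \cite{BCCLS,CS} explicitly assume that different multiplets do not cancel. The assumption matters, because the observable that covers the whole region $f\geq\frac12$ is the diphoton coupling $\kappa_\gamma$, which is linear in $f$. One more charged scalar with a negative portal coupling can restore $\kappa_\gamma=1$. A null result would then exclude Loryons only in models with no such partner.

This paper removes that assumption for multiplets with weak isospin. We use two quantities to which all scalars contribute with the same sign: the Higgs wavefunction correction $z_h$ and the oblique parameter $W$. The first grows as $f^2M^2$ and the second falls as $1/M^2$, so neither bounds $f$ alone. We prove that their product obeys
\begin{equation}
 \sqrt{z_h\,W}\;\geq\;\frac{g^2}{96\sqrt{10}\,\pi^2}\sum_\alpha n_\alpha\sqrt{\frac{j_\alpha(j_\alpha+1)}{6}}\;|f_\alpha| \, ,
 \label{eq:main}
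\end{equation}
where multiplet $\alpha$ has isospin $j_\alpha$ and $n_\alpha$ real components. A partner with negative $f_\alpha$ can only increase the right-hand side.

The sign of each factor is known. For $z_h$ see \cite{LRV,CEM,CS}. For $W$ see \cite{CCMS}, and \cite{GSV} for its use in setting robust mass limits on electroweakinos. To our knowledge the bound on the product is new, as is its validity for non-commuting mass and coupling matrices. We also include two effects that stand between $z_h$ and a measured rate and that can cancel it: the renormalisation of the Goldstone bosons, and the direct $hZZ$ and $hZ\gamma$ vertices.

Sec.~\ref{sec:model} defines the model and the fractions $f_\alpha$. Sec.~\ref{sec:unitarity} gives the theoretical constraints that we need, and Sec.~\ref{sec:obs} the one-loop observables. Sec.~\ref{sec:bound} proves Eq.~\eqref{eq:main}. In Sec.~\ref{sec:results} we turn it into collider sensitivities and identify what can still be hidden.

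\section{The Loryon model with many multiplets}
\label{sec:model}

Collect the new scalars into a vector $\Phi$ of real, colourless fields, odd under a $\mathbb{Z}_2$ that is unbroken at our vacuum. The $SU(2)_L$ and hypercharge generators $t^a$ and $y$ are imaginary antisymmetric matrices, and the electric charge is $t^3+y$. We take
\begin{equation}
 \mathcal{L}=\tfrac12 (D\Phi)^T(D\Phi)-\tfrac12\Phi^T\left[A+B(H)\right]\Phi-V_4(\Phi)\,,
 \label{eq:lag}
\end{equation}
where $A$ contains the explicit masses, $B(H)$ is the most general gauge-covariant matrix quadratic in $H$, and $V_4$ is quartic. This includes any number of copies of the model of \cite{CS}, together with all quartic couplings that mix them. We do not include trilinear couplings $H\Phi\Phi$. As in \cite{CS}, we set aside direct searches, which depend on how the new states decay.

\subsection{Mass spectrum}

At our vacuum the mass matrix is $\mM=A+B>0$, with eigenvalues $m_i^2$. The Higgs bilinears $|H|^2$, $H^\dagger\sigma^aH$ and $\tilde H^\dagger\sigma^aH$ give three pieces,
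\begin{equation}
 B=B_0+\Delta\,,\qquad \Delta=\Delta'+\Delta''\,,
\end{equation}
which generalise the couplings $\lambda$, $\lambda'$ and $\lambda''$ of \cite{CS}. The matrices $A$ and $B_0$ are gauge invariant, meaning that they commute with all generators, but they need not commute with each other. The matrix $\Delta$ splits the multiplets, and its piece $\Delta'$ commutes with $y$.

Under conjugation by $SU(2)_L$, $\Delta$ has isospin one. It therefore averages to zero under conjugation by the four matrices $1$, $e^{i\pi t^1}$, $e^{i\pi t^2}$, $e^{i\pi t^3}$. This has two consequences. First, $\mM_0=A+B_0$ is an average of conjugates of $\mM$, and so is positive. Second, since the same conjugations leave $(t^3)^2$ fixed,
\begin{equation}
 \Tr\left[C\Delta\right]=\Tr\left[C\,(t^3)^2\Delta\right]=0\qquad\text{for every gauge-invariant }C\,.
 \label{eq:orth}
\end{equation}

\subsection{Mass fractions}

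The fraction of mass due to the Higgs is now a gauge-invariant symmetric matrix,
\begin{equation}
 F=\mM_0^{-1/2}B_0\,\mM_0^{-1/2}=\sum_\alpha f_\alpha P_\alpha\,.
\end{equation}
We have split its eigenspaces into mutually orthogonal real irreps, with projectors $P_\alpha$, and we call these the multiplets. Multiplet $\alpha$ has $n_\alpha$ real components, isospin $j_\alpha$ and hypercharge $y_\alpha$. We define
\begin{equation}
 \tau_\alpha=\frac{j_\alpha(j_\alpha+1)}{6}\,,\qquad \frac{1}{M_\alpha^2}=\frac{1}{n_\alpha}\Tr\left[P_\alpha\mM_0^{-1}\right].
 \label{eq:Mdef}
\end{equation}
Without mixing, $f_\alpha$ and $M_\alpha$ are the $f$ and $M$ of \cite{CS}, and $f=\lambda v^2/2M^2$.

We call a multiplet a Loryon if $f_\alpha\geq\frac12$. To see that this remains the right criterion with mixing, set $\Delta=0$ and $u=2|H|^2/v^2$. Then $\det(A+uB_0)\propto\prod_\alpha(1-f_\alpha+uf_\alpha)^{n_\alpha}$. A state becomes massless in the disc $|u|\leq1$, which is the obstruction to SMEFT identified in \cite{CCLS}, exactly when some $f_\alpha\geq\frac12$.

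\section{Unitarity and Stability Constraints}
\label{sec:unitarity}

Eq.~\eqref{eq:main} needs no constraint on the parameters. We use two when applying it. The first is the result of \cite{HLP} that tree-level unitarity of scattering into gauge bosons allows at most eight components in a complex multiplet and nine in a real one. Hence
\begin{equation}
 j_\alpha\leq4\,,\qquad\tau_\alpha\leq\tfrac{10}{3}\,.
 \label{eq:jmax}
\end{equation}

The second limits negative portal couplings when $\Delta=0$. Suppose that $B_0$ has eigenvalue $-|\lambda|v^2/2$ on an irrep $\phi$ of real dimension $n$. Restricted to $H$ and $\phi$, the quartic potential is
\begin{equation}
 \lambda_h|H|^4-\tfrac12|\lambda||H|^2\phi^2+\tfrac14\ell(\hat\phi)\,\phi^4\,,\qquad\lambda_h=\frac{m_h^2}{2v^2}\,.
\end{equation}
It is bounded below only if $\ell(\hat\phi)\geq\lambda^2/4\lambda_h$ in every direction $\hat\phi$.

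Now write $V_4=\frac1{4!}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l$. The average of $\ell$ over directions is $\bar\ell=\lambda_{iijj}/[2n(n+2)]$. Following \cite{LQT}, consider high-energy scattering of the normalised two-particle state $\sum_i|\phi_i\phi_i\rangle/\sqrt{2n}$. Its diagonal $s$-wave amplitude has magnitude $\lambda_{iijj}/(32\pi n)=(n+2)\bar\ell/16\pi$. Requiring this to be at most $\frac12$ gives
\begin{equation}
 \frac{|\lambda|v^2}{2}\leq\beta_n\equiv\frac{2\sqrt\pi\,v\,m_h}{\sqrt{n+2}}\,.
 \label{eq:beta}
\end{equation}
Every real irrep with $j\geq\frac52$ has $n\geq7$. On the subspace with $j\geq\frac52$ we therefore have $B_0\geq-\beta_7$, or equivalently $F\geq-\beta_7\mM_0^{-1}$. Tracing with $P_\alpha$ gives
\begin{equation}
 f_\alpha M_\alpha^2\geq-\beta_7\simeq-3.6\times10^4\ \mathrm{GeV}^2\qquad(j_\alpha\geq\tfrac52)\,.
 \label{eq:stab}
\end{equation}

\section{Electroweak and Higgs measurements}
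\label{sec:obs}

We work at one loop and at leading order in the external momenta, but exactly in $v$ and in the mixings and splittings. The two-point functions can be written using two positive quadratic forms. For a Hermitian matrix $X$, in the mass basis, let
\begin{equation}
 Q_k[X]=\sum_{ij}|X_{ij}|^2\int_0^1\frac{p_k(x)\,\dd x}{x\,m_i^2+(1-x)\,m_j^2}\,,
 \label{eq:Q}
\end{equation}
where $p_1=6x(1-x)$ and $p_2=30x^2(1-x)^2$ are probability densities. We also define
\begin{equation}
 K=\frac{1}{48\pi^2v^2}\simeq3.48\times10^{-8}\ \mathrm{GeV}^{-2}\,,\qquad
 w=\frac{g^2m_W^2}{480\pi^2}\simeq0.581\ \mathrm{GeV}^2\,.
\end{equation}
The loop integrals are given in App.~\ref{app:loops}.

\subsection{Oblique parameters: $\hat T$, $W$, $Y$}

With the definitions of \cite{BPRS},
\begin{equation}
 W=\frac w2\,Q_2[t^3]\,,\qquad Y=\frac w2\,\frac{g'^2}{g^2}\,Q_2[y]\,.
 \label{eq:WY}
\end{equation}
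For one degenerate multiplet this gives $W=w\,n\tau/M^2$, in agreement with \cite{CFS}.\footnote{The coefficient in Eq.~(4.13) of the arXiv version of \cite{CS} is larger by a factor of $43/4$. Ours is the less favourable of the two.}

The kinetic term of the Goldstone boson associated with $t^a$ is multiplied by $1+z_a$, where
\begin{equation}
 z_a=K\,Q_1\big[\,i[t^a,\Delta]\,\big]\,,\qquad z_1=z_2\equiv z_W\,,\qquad z_3\equiv z_Z\,.
 \label{eq:za}
\end{equation}
By gauge invariance the same factors multiply $m_W^2$ and $m_Z^2$, so $\hat T=z_W-z_Z$. Electric charge commutes with $\Delta$, so $[t^3,\Delta]=-[y,\Delta'']$. Thus $z_Z=0$ whenever $\Delta''=0$.

\subsection{Higgs couplings: $\kappa_h$, $\kappa_f$, $\kappa_\gamma$, $\kappa_{Z\gamma}$}
\label{sec:higgs}

The Higgs kinetic term is multiplied by $\kappa_h=1+z_h$, with
\begin{equation}
 z_h=K\,Q_1[B]\,.
 \label{eq:zh}
\end{equation}
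The new fields do not correct the Yukawa vertices at one loop, but muon decay now measures $v^2(1+z_W)$. The universal modifier of the fermion couplings is therefore $\kappa_f=\sqrt{(1+z_W)/(1+z_h)}$, and
\begin{equation}
 -2\,\delta\kappa_f=z_h-z_W\,.
 \label{eq:kf}
\end{equation}
With mass splitting, $z_h$ is thus not directly observable. We return to this in Sec.~\ref{sec:split}.

For the rest of this subsection set $\Delta=0$, the case for which \cite{CS} states its final results. Then $z_W=z_Z=0$, and $z_h$ rescales all single Higgs rates uniformly. The low-energy theorem \cite{SVVZ} adds the direct vertices
\begin{equation}
 \mathcal{L}\supset\frac{h}{96\pi^2v}\left(g^2a_W\,W^a_{\mu\nu}W^{a\mu\nu}+g'^2a_B\,B_{\mu\nu}B^{\mu\nu}\right),
 \label{eq:direct}
\end{equation}
with $a_W=\sum_\alpha n_\alpha\tau_\alpha f_\alpha$ and $a_B=\frac12\sum_\alpha n_\alpha y_\alpha^2f_\alpha$. Both are linear in the $f_\alpha$, and can cancel. Apart from the uniform rescaling, they give
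\begin{equation}
 \delta\kappa_\gamma\simeq-\frac{a_W+a_B}{19.4}\,,\qquad
 |\delta\kappa_{Z\gamma}|\simeq\frac{\left|a_W-s_\theta^2(a_W+a_B)\right|}{14}\,,
 \label{eq:kgamma}
\end{equation}
where $\theta$ is the weak mixing angle. Together these two couplings measure $a_W$.

The direct vertices also enter $e^+e^-\to Zh$, as is familiar from dimension-six analyses \cite{CFMP}. At $\sqrt s=240$~GeV the fractional shift in the rates is (App.~\ref{app:zh})
\begin{equation}
 \delta\mu=-z_h+d\,a_W+2.7\times10^{-4}\,(a_W+a_B)\,,\qquad d=3.7\times10^{-3}\,.
 \label{eq:mu}
\end{equation}
The last term is fixed by $\kappa_\gamma$ to better than $10^{-4}$, and we subtract it from $\delta\mu$ from now on. The effect of Eq.~\eqref{eq:direct} on $h\to ZZ^*$ is an order of magnitude smaller than $d\,a_W$ \cite{CS}. We allow for such shifts in the branching ratios by rounding $d$ up to $4\times10^{-3}$.

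The term $d\,a_W$ cannot be neglected. For a real triplet with $f=1$ and $M=220$~GeV, it cancels about $80\%$ of $z_h$.

\section{A bound that survives cancellations}
\label{sec:bound}

\subsection{Reduction to an unmixed spectrum}

We first show that mixing and splitting can only increase $z_h$ and $W$ relative to an unmixed, degenerate spectrum with parameters $(f_\alpha,M_\alpha)$. The tool is a variational inequality familiar from quantum Fisher information \cite{BC,Petz}: for any Hermitian $L$,
\begin{equation}
 Q_k[X]\geq2\Tr[XL]-\Tr[\mM L^2]\,.
 \label{eq:var}
\end{equation}
To prove it, note that $p_k$ has mean $\frac12$. By Jensen's inequality, the integral in Eq.~\eqref{eq:Q} is at least $2/(m_i^2+m_j^2)$. For each pair $i,j$,
\begin{equation}
 \frac{2|X_{ij}|^2}{m_i^2+m_j^2}+\frac{m_i^2+m_j^2}{2}\,|L_{ij}|^2\geq2\,\mathrm{Re}\,(X_{ij}L_{ji})\,,
\end{equation}
and summing over $i,j$ gives Eq.~\eqref{eq:var}.

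For $W$, choose $L=t^3\mM_0^{-1}$. By Eq.~\eqref{eq:orth}, $\Delta$ drops out of $\Tr[\mM L^2]$, and both traces in Eq.~\eqref{eq:var} equal $\Tr[(t^3)^2\mM_0^{-1}]$. In a trace with a gauge-invariant matrix, $(t^3)^2$ may be replaced by $\frac13t^at^a=\sum_\alpha2\tau_\alpha P_\alpha$. Therefore
\begin{equation}
 W\geq w\sum_\alpha\frac{n_\alpha\tau_\alpha}{M_\alpha^2}\,.
 \label{eq:Wbound}
\end{equation}

For $z_h$, choose
\begin{equation}
 L=\mM_0^{-1/2}\,G\,\mM_0^{-1/2}\,,\qquad G=\sum_\alpha f_\alpha M_\alpha^2P_\alpha\,.
\end{equation}
This $L$ is gauge invariant, so $\Delta$ again drops out of both traces. Using Eq.~\eqref{eq:Mdef},
\begin{equation}
 \Tr[BL]=\Tr[FG]=\sum_\alpha n_\alpha f_\alpha^2M_\alpha^2=\Tr[G^2\mM_0^{-1}]=\Tr[\mM L^2]\,.
\end{equation}
Therefore
\begin{equation}
 z_h\geq K\sum_\alpha n_\alpha f_\alpha^2M_\alpha^2\,.
 \label{eq:zbound}
\end{equation}

The same $M_\alpha$ appear in Eqs.~\eqref{eq:Wbound} and \eqref{eq:zbound}, and the Cauchy--Schwarz inequality eliminates them:
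\begin{equation}
 z_h\,W\geq Kw\,\Sigma^2\,,\qquad\Sigma=\sum_\alpha n_\alpha\sqrt{\tau_\alpha}\,|f_\alpha|\,,
 \label{eq:product}
\end{equation}
where $Kw=g^4/(92160\pi^4)\simeq2.02\times10^{-8}$. This is Eq.~\eqref{eq:main}. Equality holds for unmixed, unsplit multiplets with $|f_\alpha|M_\alpha^2\propto\sqrt{\tau_\alpha}$, so the constant cannot be improved. The same proof bounds $z_hY$, with $\tau_\alpha$ replaced by $g'^2y_\alpha^2/2g^2$.

\subsection{Mass splitting and the Goldstone bosons}
\label{sec:split}

We next express the bound through measured couplings when $\Delta\neq0$. There are two cases.

\emph{Arbitrary splitting with $\Delta''=0$.} Here $z_Z=0$, and Eq.~\eqref{eq:kf} gives $z_h=-2\delta\kappa_f+\hat T$. Hence
\begin{equation}
 \big(-2\delta\kappa_f+\hat T\big)\,W\geq Kw\,\Sigma^2\,.
 \label{eq:case1}
\end{equation}

\emph{Arbitrary couplings with moderate splitting.} Suppose $-\epsilon\mM_0\leq\Delta\leq\epsilon\mM_0$ with $\epsilon\leq\frac15$. Let $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $\mM$. Then
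\begin{equation}
 Q_1[X]=\int_0^1\dd x\,p_1(x)\,\Tr\left[X\big(x\mathsf L+(1-x)\mathsf R\big)^{-1}X\right].
\end{equation}
The operator being inverted is positive and increases with $\mM$. If $Q^0$ is the form $Q_1$ built from $\mM_0$, it follows that $Q^0/(1+\epsilon)\leq Q_1\leq Q^0/(1-\epsilon)$.

The form $Q^0$ is $SU(2)_L$ invariant, while $B_0$ and $\Delta$ have isospin zero and one. Orthogonality and the value $2$ of the Casimir give
\begin{equation}
 Q^0[B]=Q^0[B_0]+Q^0[\Delta]\,,\qquad\sum_aQ^0\big[\,i[t^a,\Delta]\,\big]=2\,Q^0[\Delta]\,.
\end{equation}
Combining these,
\begin{align}
 -2\delta\kappa_f+\tfrac13\hat T&=z_h-\tfrac13(2z_W+z_Z)\notag\\
 &\geq\frac{K\,Q^0[B_0]}{1+\epsilon}+K\,Q^0[\Delta]\left(\frac1{1+\epsilon}-\frac{2}{3(1-\epsilon)}\right).
\end{align}
The last bracket is non-negative for $\epsilon\leq\frac15$, and $KQ^0[B_0]$ obeys Eq.~\eqref{eq:zbound}. Hence
\begin{equation}
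 \big(-2\delta\kappa_f+\tfrac13\hat T\big)\,W\geq\frac{Kw\,\Sigma^2}{1+\epsilon}\,.
 \label{eq:case2}
\end{equation}

Some restriction of this kind is necessary. Take an inert doublet with $A=0$, one neutral state of mass $m$, and three much lighter states. Then $z_h\to Km^2$ but $z_W=z_Z\to\frac32Km^2$, so $\hat T=0$ and $\delta\kappa_f$ is positive.

\section{Results and discussion}
\label{sec:results}

We use the following $1\sigma$ uncertainties, treated as Gaussian and independent.
\begin{itemize}
\item $\sigma_\mu=1.6\times10^{-3}$ for the $Zh$ rates. This is the combination in \cite{CS}, rescaled from $5$ to $10.8\ \mathrm{ab}^{-1}$.
\item $\sigma_W=4.8\times10^{-6}$ and $\sigma_Y=1.55\times10^{-5}$, from the most conservative of the three FCC-ee fits in \cite{GSV}. These are marginalised over $\hat S$ and $\hat T$, and rely on the measurements above the $Z$ pole studied in \cite{GTV}.\footnote{For $\Delta=0$, $\hat S$ and $\hat T$ vanish at one loop, and imposing this would reduce the errors. We do not impose it, because the portal generates both at two loops at a level FCC-ee can resolve \cite{MSY,HMS}.}
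\item $\sigma_a=0.6$ on $a_W$ for HL-LHC and FCC-ee, and $\sigma_a=0.1$ once FCC-hh is added. These follow from Eq.~\eqref{eq:kgamma} with benchmark errors on $(\kappa_\gamma,\kappa_{Z\gamma})$ of $(1.3\%,4.3\%)$ and $(0.3\%,0.7\%)$, based on \cite{CS,FSR,deBlas}.
\end{itemize}

Consider first $\Delta=0$. For constants $\Lambda>0$ and $\eta$, form the measured combination
\begin{equation}
 \mathcal S=-\delta\mu+\Lambda W+(d+\eta)\,a_W\,,\qquad
 \sigma_{\mathcal S}^2=\sigma_\mu^2+\Lambda^2\sigma_W^2+(d+\eta)^2\sigma_a^2\,,
\end{equation}
which vanishes in the SM. By Eqs.~\eqref{eq:mu}, \eqref{eq:Wbound} and \eqref{eq:zbound},
\begin{equation}
 \mathcal S\geq\sum_\alpha n_\alpha\left[Kf_\alpha^2M_\alpha^2+\frac{\Lambda w\tau_\alpha}{M_\alpha^2}+\eta\,\tau_\alpha f_\alpha\right].
 \label{eq:S}
\end{equation}
The first two terms in each bracket sum to at least $r\sqrt{\tau_\alpha}\,|f_\alpha|$, where $r=2\sqrt{\Lambda Kw}$. We take $\Lambda=400$, so $r=5.69\times10^{-3}$. We then choose $\eta$ so that no allowed multiplet can make its bracket negative.

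For FCC-ee we take $\eta=-2.5\times10^{-3}$. Eq.~\eqref{eq:jmax} gives $|\eta|\sqrt{\tau_\alpha}\leq4.6\times10^{-3}<r$, so every bracket is non-negative. The error is $\sigma_{\mathcal S}=2.66\times10^{-3}$.

With FCC-hh we take $\eta=+5.6\times10^{-3}$. For $j_\alpha\leq2$ we have $\eta\sqrt{\tau_\alpha}<r$, as before. For $j_\alpha\geq\frac52$, Eq.~\eqref{eq:stab} shows that the last two terms sum to at least $\tau_\alpha(\Lambda w-\eta\beta_7)/M_\alpha^2$. This is positive, since $\Lambda w\simeq233\ \mathrm{GeV}^2$ and $\eta\beta_7\simeq204\ \mathrm{GeV}^2$. The error is $\sigma_{\mathcal S}=2.68\times10^{-3}$.

In both cases we may drop the multiplets with $f_\alpha\leq0$ or $j_\alpha=0$, which leaves
\begin{equation}
 \frac{\mathcal S}{2\sigma_{\mathcal S}}\geq\sum_{f_\alpha>0,\;j_\alpha>0}\frac{f_\alpha}{f_{*\alpha}}\,,\qquad
 f_{*}=\frac{2\sigma_{\mathcal S}}{n\left(r\sqrt\tau+\eta\tau\right)}\,.
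 \label{eq:fstar}
\end{equation}
A multiplet with $f\geq f_*$ therefore gives an expected deviation of at least $2\sigma$, whatever the masses, mixings and charges of the others. Table~\ref{tab:fstar} lists the thresholds.

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\toprule
 & & & \multicolumn{2}{c}{No splitting} & With splitting\\
Multiplet & $n$ & $\tau$ & FCC-ee & with FCC-hh & FCC-ee\\
\midrule
Doublet & 4 & $1/8$ & 0.78 & 0.49 & 1.5\\
Real triplet & 3 & $1/3$ & 0.72 & 0.35 & 1.2\\
Complex triplet & 6 & $1/3$ & 0.36 & 0.17 & 0.62\\
Quartet & 8 & $5/8$ & 0.23 & 0.08 & 0.34\\
Any $2\leq j\leq4$ & $\geq5$ & $\geq1$ & $<0.34$ & $<0.10$ & $<0.43$\\
\bottomrule
\end{tabular}
\caption{The mass fraction $f_*$ above which a multiplet gives at least a $2\sigma$ deviation at one loop, with arbitrary other multiplets present. An entry below $0.5$ means that every Loryon of that type is covered. Arbitrary mixing is allowed throughout. The last column holds in either case of Sec.~\ref{sec:split}.}
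\label{tab:fstar}
\end{table}

FCC-ee alone covers all Loryons with weak isospin except doublets and real triplets with $f<0.8$. Because Eq.~\eqref{eq:fstar} is additive, at most one such Loryon could remain. This depends little on the assumed $\kappa_{Z\gamma}$ error: omitting that measurement altogether ($\eta=-d$, $\Lambda=700$) changes the first three thresholds to $0.86$, $0.82$ and $0.41$.

With FCC-hh every threshold is below one half. For comparison, the $2.6\%$ sensitivity to $\kappa_\gamma$ used in \cite{CS} reaches $f=0.51$ for a doublet or real triplet, and only if nothing else contributes.

With splitting, we assume as a benchmark that a global fit with free $hVV$ vertices determines $\kappa_f$ to $0.4\%$, roughly the projected precision on $\kappa_b$ \cite{FSR}. Let $\xi$ be the first factor in Eq.~\eqref{eq:case1} or \eqref{eq:case2}, so $\sigma_\xi=8\times10^{-3}$. The combination $(\xi/\sigma_\xi+W/\sigma_W)/\sqrt2$ has unit error, and its expected value is at least
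\begin{equation}
 \sqrt{\frac{2\,\xi W}{\sigma_\xi\sigma_W}}\geq\Sigma\,\sqrt{\frac{2Kw}{1.2\,\sigma_\xi\sigma_W}}\simeq0.94\,\Sigma\,.
\end{equation}
Setting this to $2$ gives the last column of Table~\ref{tab:fstar}. All Loryons with $j\geq\frac32$ are covered.

The gaps for doublets at FCC-ee and for charged singlets are real, at least for the observables used here. Take a Loryon with $f=\frac12$ and $M=250$~GeV, and add a singlet with $y=2$, $f=-\frac18$ and $M=500$~GeV. The portal couplings are $\lambda=\pm1.03$, and our vacuum is the global tree-level minimum if the partner has $\ell>2.1$.
\begin{itemize}
\item If the Loryon is a $y=\frac12$ doublet, then $a_W=-a_B=\frac14$ and $\delta\kappa_\gamma=0$. We find $\delta\mu=-1.4\times10^{-3}$, $W=4.7\times10^{-6}$ and $Y=4.2\times10^{-6}$. The combined deviation at FCC-ee is $1.4\sigma$.
\item If the Loryon is a $y=1$ singlet, then $a_W=a_B=W=0$, $\delta\mu=-1.4\times10^{-3}$ and $Y=5.6\times10^{-6}$. The combined deviation is $0.9\sigma$, with or without the FCC-hh measurements of $\kappa_\gamma$ and $\kappa_{Z\gamma}$.
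\end{itemize}
For a singly charged singlet, the assumption of no cancellations in \cite{CS} therefore cannot be dropped.

The inequalities of Sec.~\ref{sec:bound} are exact at one loop, but the thresholds carry further approximations. We expanded in external momenta, which presumes that charged states are too heavy to be pair produced at FCC-ee and neutral ones too heavy to appear in Higgs decays. Below threshold, the full momentum dependence only increases the effects parametrised by $z_h$ and $W$ (App.~\ref{app:loops}). We estimate that it changes the direct vertex by about $10\%$ at $M=250$~GeV. We also neglected terms of order $sW/m_W^2\lesssim10^{-4}$ in $\delta\mu$.

At two loops, the shift in the Higgs trilinear feeds into $Zh$ production \cite{McC}, and reduces the contribution of a multiplet to $-\delta\mu$ by a fraction of about $0.1\lambda$. The doublet thresholds are set by $\lambda\simeq1$, but spectra with $\lambda$ approaching $10$ are beyond a one-loop treatment. The entry $0.49$ should thus be read as marginal coverage, like the value $0.51$ obtained from \cite{CS}. The Higgs data at $365$~GeV, which we have not used, would add to it.

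\section{Conclusions}

We have bounded the Higgs-generated mass of scalars with weak isospin without assuming that they appear one at a time. The product $z_hW$ is at least $g^4\Sigma^2/(92160\pi^4)$, where $\Sigma$ sums the absolute mass fractions of all multiplets. The bound is sharp, and holds for any mixing and splitting.

For unsplit multiplets, this extends the coverage found in \cite{CS} to sectors with arbitrary cancellations. FCC-ee leaves room for at most one doublet or real triplet Loryon, with $f<0.8$, and the FCC-hh measurement of $h\to Z\gamma$ brings the reach to $f=\frac12$ for these as well. We have not covered weak singlets, strongly split sectors with $\Delta''\neq0$, trilinear couplings, or cancellations against fermions.

The reach in $f$ scales as $(\sigma_\mu\sigma_W)^{1/4}$ in each of the two factors of Eq.~\eqref{eq:main}, and so as $\sqrt{\sigma_\mu\sigma_W}$ overall, up to the effect of the direct vertices. Fermion pair production above the $Z$ pole is therefore as important as Higgsstrahlung for a robust search for particles that get their mass from the Higgs.

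\appendix

\section{One-loop two-point functions}
\label{app:loops}

Let $D_{ij}=x\,m_i^2+(1-x)\,m_j^2-x(1-x)p^2$. A real field $\chi$ with coupling $-\frac12\chi\,\Phi^TC\Phi$ acquires a term $\frac12\Pi(p^2)\chi^2$. Up to a constant,
\begin{equation}
 \Pi=-\frac1{32\pi^2}\sum_{ij}|C_{ij}|^2\int_0^1\dd x\,\log D_{ij}\,,\qquad\text{so}\qquad\Pi'(0)=\frac{Q_1[C]}{192\pi^2}\,.
\end{equation}
For the Higgs, $C=2B/v$. A Goldstone field $\pi^a$ is a rotation of $H$ through the angle $2\pi^a/v$, so $C=\pm(2i/v)[t^a,\mM]=\pm(2i/v)[t^a,\Delta]$. These give Eqs.~\eqref{eq:zh} and \eqref{eq:za}. As a check, a complex doublet with squared masses $a$ and $b$ gives the standard result
\begin{equation}
 \hat T=\frac{1}{8\pi^2v^2}\left[\frac{a+b}2-\frac{ab}{a-b}\log\frac ab\right].
\end{equation}

The transverse inverse propagator of $W^3$ is $p^2+\Pi_{33}$. Up to terms constant or linear in $p^2$,
\begin{equation}
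 \Pi_{33}=\frac{g^2}{16\pi^2}\sum_{ij}|t^3_{ij}|^2\int_0^1\dd x\,D_{ij}\log D_{ij}\,,\qquad\text{so}\qquad\Pi_{33}''(0)=\frac{g^2Q_2[t^3]}{480\pi^2}\,.
\end{equation}
Then $W=\frac12m_W^2\Pi_{33}''(0)$ gives Eq.~\eqref{eq:WY}, and likewise for $Y$. The integrands of $\Pi'$ and $\Pi_{33}''$ are positive multiples of $1/D_{ij}$, so both increase with $p^2$ below threshold.

\section{Direct Higgs vertices}
\label{app:zh}

For $\Delta=0$, integrating out $\Phi$ in a constant Higgs background gives
\begin{equation}
 \mathcal L\supset\frac{1}{384\pi^2}\left(g^2\Tr\left[(t^3)^2\log\mM\right]W^a_{\mu\nu}W^{a\mu\nu}+g'^2\Tr\left[y^2\log\mM\right]B_{\mu\nu}B^{\mu\nu}\right).
\end{equation}
Expanding with $\delta\mM=2Bh/v$ and $\Tr[(t^3)^2\mM^{-1}B]=\Tr[(t^3)^2F]=2a_W$ gives Eq.~\eqref{eq:direct}. It contains $(h/v)(C_{ZZ}Z_{\mu\nu}Z^{\mu\nu}+C_{Z\gamma}Z_{\mu\nu}F^{\mu\nu})$, with
\begin{equation}
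 C_{ZZ}=\frac{g^2c_\theta^2a_W+g'^2s_\theta^2a_B}{96\pi^2}\,,\qquad
 C_{Z\gamma}=\frac{2s_\theta c_\theta\,(g^2a_W-g'^2a_B)}{96\pi^2}\,.
\end{equation}
Numerically, $C_{Z\gamma}=4.9\times10^{-4}\,(c_\theta^2a_W-s_\theta^2a_B)$. The SM width of $6.3$~keV, inserted in $\Gamma=C^2m_h^3(1-m_Z^2/m_h^2)^3/8\pi v^2$, corresponds to $|C|=6.9\times10^{-3}$. The ratio is the factor $14$ in Eq.~\eqref{eq:kgamma}. The factor $19.4$ is $24\,|\hat c_{\gamma,\mathrm{SM}}|$, with $\hat c_{\gamma,\mathrm{SM}}=-0.81$ as in \cite{CS}.

In $e^+e^-\to Zh$, let $q$ and $p$ be the momenta of the virtual boson and the outgoing $Z$. The $hZZ$ vertex is
\begin{equation}
 \frac{2m_Z^2}{v}\,g^{\mu\nu}+\frac{4C_{ZZ}}{v}\left(q\cdot p\,g^{\mu\nu}-p^\mu q^\nu\right),
\end{equation}
and the $hZ\gamma$ vertex has the second structure with coefficient $2C_{Z\gamma}/v$. Contract with the conserved electron current, sum over $Z$ polarisations and average over angles. The square of the first structure gives $(2+E_Z^2/m_Z^2)/3$, and its product with the second gives $q\cdot p=\sqrt s\,E_Z$, in the same normalisation. With electron couplings $g_L=s_\theta^2-\frac12$ and $g_R=s_\theta^2$, the unpolarised cross section shifts by
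\begin{equation}
 \frac{\delta\sigma}{\sigma}=\frac{12\sqrt s\,E_Z}{2m_Z^2+E_Z^2}\left[C_{ZZ}-\frac{s_\theta c_\theta}{2}\,\frac{g_L+g_R}{g_L^2+g_R^2}\left(1-\frac{m_Z^2}{s}\right)C_{Z\gamma}\right].
\end{equation}
For $\sqrt s=240$~GeV, $E_Z=104.7$~GeV and $s_\theta^2=0.231$, this is
\begin{equation}
 10.9\,(C_{ZZ}+0.0545\,C_{Z\gamma})=4.0\times10^{-3}\,a_W+2.7\times10^{-4}\,a_B\,,
\end{equation}
which gives Eq.~\eqref{eq:mu}.

\end{document}
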